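\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ORD}{\operatorname{ORD}}
\allowdisplaybreaks

\title{A Shortest 7-Dissection of the Overpartition Rank Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jennings-Shaffer's $7$-dissection of the overpartition rank function uses
three Lambert series and $55$ infinite products. We give a dissection with
the same Lambert terms and $28$ products, four in each residue class. We
prove that three products never suffice, whatever their moduli. For every
prime $t\ge7$ we also find all linear combinations of the rank differences
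modulo $t$ that are a single product apart from their Lambert terms. There
are six for $t=7$ and none for $t\ge 11$.
\end{abstract}

\maketitle

\section{Introduction}

An overpartition is a partition in which one may overline the first
occurrence of each part size. Its rank is its largest part minus its number
of parts. For instance, the overpartitions of $3$ are $3$, $\overline3$,
$2+1$, $\overline2+1$, $2+\overline1$, $\overline2+\overline1$, $1+1+1$ and
$\overline1+1+1$, with ranks $2,2,0,0,0,0,-2,-2$. Among the overpartitions
of $n$, let $\Nb(m,n)$ count those of rank $m$, and let $\Nb(r,t,n)$ count
those of rank $r$ modulo $t$. The empty overpartition has rank $0$. With
$q=e^{2\pi i\tau}$ and $\tau$ in the upper half plane $\mathcal H$, put
\[
\cO(z;\tau)=\sum_{n\ge0}\sum_{m\in\mathbb Z}\Nb(m,n)z^mq^n .
\]
We write $\zeta_t=e^{2\pi i/t}$ and
$(z_1,\dots,z_k;q)_\infty=\prod_{i}\prod_{j\ge0}(1-z_iq^j)$.

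Atkin and Swinnerton-Dyer \cite{ASD} expressed the rank differences of
partitions modulo $5$ and $7$ by products and Lambert series. Lovejoy and
Osburn \cite{LO1} did this for overpartitions modulo $3$ and $5$, and each
of their identities contains at most one product. Bringmann and Lovejoy
\cite{BL} related $\cO$ to harmonic Maass forms, and Jennings-Shaffer
\cite{JS} used this to obtain the $7$-dissection of $\cO(\zeta_7;\tau)$.
Its seven components contain $8,7,11,7,7,7,8$ products. For a general
modulus, the modularity needed for a dissection was established by
Jennings-Shaffer and Swisher \cite{JSS}. Formulas in terms of Appell--Lerch
series are given in \cite{LO2,AOS}, and asymptotics and inequalities are
due to Ciolan \cite{C1,C2}.

Here we ask how short the $7$-dissection can be made, and whether
identities with one product continue past the modulus $5$. By a
\emph{product} we mean any series
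\begin{equation}\label{EqProduct}
q^s\prod_{n\ge1}(1-q^n)^{-k(n)},\qquad s\in\mathbb Z,\quad
k:\mathbb Z\to\mathbb Z\ \text{even and periodic}.
\end{equation}
This covers all quotients formed from the functions $(q^N;q^N)_\infty$ and
$(\pm q^a,\pm q^{N-a};q^N)_\infty$ (equal signs), with no restriction on
the moduli or the weight. The Lambert series are specializations of
\[
h(x;q)=\frac{(-q;q)_\infty}{(q;q)_\infty}
\sum_{n\in\mathbb Z}\frac{(-1)^nq^{n(n+1)}}{1-xq^n}.
\]

\begin{theorem}\label{ThmMain}
Let $\zeta$ be a primitive seventh root of unity. Put
$J_0=(q^{14};q^{14})_\infty$, $J_a=(q^a,q^{14-a};q^{14})_\infty$ for
$1\le a\le7$, $h_k=h(q^k;q^7)$, and
\[
B(x,y,z)=2x+2y(1+\zeta+\zeta^{-1})+2z(1+\zeta+\zeta^{-1}+\zeta^2+\zeta^{-2}).
\]
Then $\cO(\zeta;\tau)=\sum_{d=0}^6q^dR_d(q^7)$, where
\begin{align*}
R_0&=\frac{B(-2,2,-1)J_0}{J_1^4J_2J_3^3J_4^2J_5^2J_6^2}
+\frac{B(\frac52,-2,1)J_0J_7}{J_1^2J_2^3J_3^4J_4^2J_5^4}
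+\frac{B(2,-2,2)qJ_0}{J_1^3J_2^3J_3J_5^4J_6^2J_7}
+\frac{B(2,-1,0)qJ_0J_6^2}{J_2^3J_3^6J_4^4J_5^3},\\
R_1&=\frac{B(1,0,0)J_0J_2}{J_1^5J_3^4J_4J_5^3J_6J_7}
+\frac{B(-5,1,1)qJ_0}{J_1^2J_2^2J_3^4J_4^2J_5^2J_6J_7}
+\frac{B(0,-1,1)q^2J_0}{J_1^2J_2J_3^3J_4^3J_5^3J_6J_7}
+\frac{B(-5,4,-2)q^3J_0}{J_1^2J_2J_3^2J_4J_5^4J_6^3J_7},\\
R_2&=\frac{B(-1,1,0)J_0J_6}{J_1^3J_2J_3^5J_4J_5^4J_7}
+\frac{B(1,0,0)qJ_0}{J_1^2J_2^2J_3^3J_4^3J_5^3J_7}
+\frac{B(6,-3,2)q^2J_0}{J_1^2J_2^2J_3^2J_4J_5^4J_6^2J_7}
+\frac{B(2,-3,2)q^3J_0}{J_1^2J_3^3J_4^2J_5^3J_6^3J_7},\\
R_3&=\frac{B(2,-1,1)J_0}{J_1^4J_2J_3^3J_5^4J_7^2}
+\frac{B(-8,7,-5)qJ_0}{J_1^2J_2^3J_3^2J_4J_5^4J_6J_7}
+\frac{B(-2,-2,4)q^2J_0}{J_1^2J_2^2J_3^2J_4J_5^3J_6^2J_7^2}
+\frac{B(4,-1,-1)q^4J_0}{J_1J_2J_3^2J_4J_5^4J_6^3J_7^2}\\*
&\quad+B(4,-4,3)qh_2,\\
R_4&=\frac{B(-1,2,-1)J_0J_4}{J_1^4J_2J_3^3J_5^5J_6J_7}
+\frac{B(4,-6,5)qJ_0}{J_1^2J_2^2J_3^3J_4^2J_5^3J_6J_7}
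+\frac{B(3,-4,3)q^2J_0}{J_1^2J_2^2J_3^2J_5^4J_6^3J_7}
+\frac{B(6,-6,3)q^3J_0}{J_1J_2J_3^3J_4^2J_5^4J_6^2J_7},\\
R_5&=\frac{B(4,0,2)qJ_0}{J_1^3J_3^4J_4J_5^4J_7^2}
+\frac{B(0,0,1)J_0}{J_2J_5}
+\frac{B(-12,6,-4)q^2J_0}{J_1^2J_2J_3^2J_4^3J_5^3J_6J_7^2}
+\frac{B(4,-2,6)q^3J_0}{J_1J_2J_3^3J_4^2J_5^3J_6^2J_7^2}\\*
&\quad+B(-3,1,0)qh_3,\\
R_6&=\frac{B(5,-3,2)J_0}{J_1^4J_3^4J_5^3J_6J_7^2}
+\frac{B(-16,12,-6)qJ_0}{J_1^3J_2J_3^2J_4^2J_5^2J_6^2J_7^2}
+\frac{B(4,-4,4)q^2J_0}{J_1^2J_2J_3^3J_4J_5^2J_6^3J_7^2}
+\frac{B(-9,7,-4)q^3J_0}{J_1^2J_3^2J_4^2J_5^3J_6^3J_7^2}\\*
&\quad+B(-4,3,-1)h_1 .
\end{align*}
\end{theorem}

The three Lambert terms are those of \cite[Theorem 1.1]{JS}. The rank
differences are visible in the statement. If
\[
D_a(d)=\frac12\sum_{n\ge0}\bigl(\Nb(a,7,7n+d)-\Nb(a+1,7,7n+d)\bigr)q^n
\qquad(a=0,1,2),
\]
then $R_d=B(D_0(d),D_1(d),D_2(d))$, and $B$ is injective on $\mathbb Q^3$.
So $D_0(d)$, $D_1(d)$ and $D_2(d)$ are obtained from $R_d$ by replacing
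each $B(x,y,z)$ with $x$, $y$ and $z$ respectively.

For a prime $t\ge7$, a residue $0\le d<t$, and a rational vector
$c=(c_0,\dots,c_{(t-1)/2})$ with sum zero, set
\[
F_d(c)=\sum_{n\ge0}\sum_{r}c_r\Nb(r,t,tn+d)q^n .
\]
These are all the rational linear combinations of rank differences on the
progression $tn+d$. When $t=7$, the \emph{Lambert term} of $F_d(c)$ or
$R_d$ always means the one given by Theorem \ref{ThmMain}. When $t\ge11$, a
Lambert term may be any sum $\sum_{k=1}^{t-1}p_k(q)h(q^k;q^t)$ with
$p_k\in\mathbb C[q,q^{-1}]$.

\begin{theorem}\label{ThmSingle}
Let $t\ge7$ be prime and $c\ne0$. Then $F_d(c)$ is the sum of a Lambert
term and a constant multiple of a product if and only if $t=7$ and, up to
scaling $c$, we are in one of the following cases:
\begin{align*}
F_1(2,3,0,-5)&=\frac{4J_0J_2}{J_1^5J_3^4J_4J_5^3J_6J_7},&
F_3(3,4,-2,-5)&=\frac{8J_0}{J_1^4J_2J_3^3J_5^4J_7^2}-2qh_2,\\
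F_2(0,2,1,-3)&=\frac{4J_0J_6}{J_1^3J_2J_3^5J_4J_5^4J_7},&
F_5(1,1,-2,0)&=\frac{8qJ_0}{J_1^3J_3^4J_4J_5^4J_7^2}-2qh_3,\\
F_4(2,1,-1,-2)&=\frac{4J_0J_4}{J_1^4J_2J_3^3J_5^5J_6J_7},&
F_6(3,2,-3,-2)&=\frac{8J_0}{J_1^4J_3^4J_5^3J_6J_7^2}+2h_1 .
\end{align*}
\end{theorem}

\begin{theorem}\label{ThmOptimal}
Let $t\ge7$ be prime and let $\zeta$ be a primitive $t$-th root of unity.
If a component of the $t$-dissection of $\cO(\zeta;\tau)$ is a Lambert term
plus a complex linear combination of $\kappa$ products, then
$\kappa\ge(t+1)/2$. In particular, each of the seven formulas in Theorem
\ref{ThmMain} has the least possible number of products.
\end{theorem}

For $t=3$ and $t=5$ the formulas of \cite{LO1} need at most $(t-1)/2$
products in each component, so the hypothesis $t\ge7$ is necessary. We do
not determine the exact minimum for $t\ge11$.

From \cite{JS} we use the shape of the dissection, but not the coefficients
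of its products. A growth estimate then reduces Theorem \ref{ThmMain} to
seven coefficients in each residue class, and we list all of them. The
products were found among the cuspidal divisors on $X_1(14)$ with the help
of the substitution $J_a\mapsto J_{3a}$. Garvan and Sarma \cite{GS} study
symmetries of this kind for the rank of partitions. Theorem \ref{ThmSingle}
comes from the behaviour as $q\to1$. For $t\ge11$ the obstruction is the
exponent of the second term of the expansion, and for $t=7$ it is the
$7$-adic valuation of the leading constant.

\section{Preliminaries}

Let
\[
\Pb(\tau)=\frac{\eta(2\tau)}{\eta(\tau)^2}
=\Bigl(\sum_{n\in\mathbb Z}(-1)^nq^{n^2}\Bigr)^{-1}.
\]
For $|z|=1$ and $z\ne\pm1$, Lovejoy's formula \cite{L}, in the form
\cite[(2.1)]{JS}, is
\begin{equation}\label{EqLambert}
\cO(z;\tau)=\Pb(\tau)\,\frac{1-z}{1+z}
\sum_{n\in\mathbb Z}(-1)^nq^{n^2}\frac{1+zq^n}{1-zq^n}.
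\end{equation}
Combining the terms $n$ and $-n$ gives
\begin{equation}\label{EqRecurrence}
\cO(z;\tau)\sum_{n\in\mathbb Z}(-1)^nq^{n^2}
=1+\sum_{n,m\ge1}(-1)^{n-1}\,\frac{2(z-1)(z^m-z^{-m})}{z+1}\,q^{n(n+m)}.
\end{equation}
The coefficient of $q^n$ in \eqref{EqRecurrence} is $O(n)$, and the same
holds for the sum in the definition of $h(q^k;q^t)$, where $0<k<t$. Hence,
as $y=\operatorname{Im}\tau\to0$,
\begin{equation}\label{EqTrivial}
\cO(z;\tau)\ll y^{-2}|\Pb(\tau)|,\qquad h(q^k;q^t)\ll y^{-2}|\Pb(t\tau)| .
\end{equation}

Suppose a weakly holomorphic modular form $f$ of weight $w$ has invariant
order $\mu$ at the cusp $\alpha/\gamma$, written in lowest terms. Then
\begin{equation}\label{EqGrowth}
|f(\alpha/\gamma+iy)|\asymp y^{-w}\exp\bigl(-2\pi\mu/(\gamma^2y)\bigr)
\qquad(y\to0).
\end{equation}
The invariant order of $\Pb$ is $\gcd(2,\gamma)^2/48-1/12$, so
\begin{equation}\label{EqPGrowth}
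\Pb(\alpha/\gamma+iy)\ll
\begin{cases}1&\text{if $\gamma$ is even},\\
\exp\bigl(\pi/(8\gamma^2y)\bigr)&\text{if $\gamma$ is odd}.\end{cases}
\end{equation}

Sections 3 and 4 describe products and rank differences near $q=1$. There,
and in Section 7, we write
\[
q=e^{-\eps},\qquad X=e^{-4\pi^2/\eps},\qquad \eps\to0^+ .
\]
Section 5 treats the cusps of $\Gamma_1(14)$. Theorem \ref{ThmMain} is
proved in Section 6, and the other two theorems in Section 7.

\section{Transformations for Products}

Put $P_2(x)=\{x\}^2-\{x\}+\frac16$. With $Y=X^{1/N}$ and $0<a<N$, the
inversion formulas for the eta and theta functions read
\begin{equation}\label{EqInversion}
\begin{aligned}
q^{N/24}(q^N;q^N)_\infty&=\sqrt{2\pi/(N\eps)}\;Y^{1/24}(Y;Y)_\infty,\\
q^{NP_2(a/N)/2}(q^a,q^{N-a};q^N)_\infty
&=2\sin(\pi a/N)\,Y^{1/12}(\zeta_N^aY,\zeta_N^{-a}Y;Y)_\infty .
\end{aligned}
\end{equation}

\begin{proposition}\label{PropProduct}
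Let $u$ be the product \eqref{EqProduct}, where $k$ has period $N$. Then
$u=C\eps^{w}e^{\beta\eps}X^{\mu}U$, where $C>0$, the numbers $w,\beta,\mu$
are real, and $U$ is a convergent power series in $X^{1/N}$ with constant
term $1$. Moreover:
\begin{enumerate}
\item if $U\neq1$, the least positive exponent of $X$ in $U$ is the
reciprocal of an integer;
\item if $U$ is a power series in $X^{1/M}$, then $k$ has period $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $k$ is even, \eqref{EqInversion} gives the stated form with
\[
\log U=\sum_{m\ge1}\frac{\hat k(m)}{m}\,\frac{X^{m/N}}{1-X^{m/N}},
\qquad \hat k(m)=\sum_{a\bmod N}k(a)\zeta_N^{am}.
\]
(For $a=N/2$ take the positive square root of the second formula.) As $k$
is integer valued, $\hat k(m)$ is a Galois conjugate of
$\hat k(\gcd(m,N))$. So the least $m\ge1$ with $\hat k(m)\ne0$ divides $N$.
This proves (1).

For (2) we may assume that $M\mid N$. Suppose $\hat k(m)\ne0$ for some
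$m\ge1$ not divisible by $N/M$, and take the least such $m$. No divisor of
$m$ is divisible by $N/M$. Hence the coefficient of $X^{m/N}$ in $\log U$
is $\hat k(m)/m\ne0$, contrary to the hypothesis. Thus $\hat k$ is
supported on the multiples of $N/M$, which means that $k$ has period $M$.
\end{proof}

Note that $C,w,\beta,\mu$ are determined by an asymptotic formula for $u$
whose relative error is $O(X^\delta)$ for some $\delta>0$.

Now let $E_a=q^{7P_2(a/14)}J_a$. For integers $s,k_1,\dots,k_7$ write
\begin{equation}\label{EqPi}
\Pi=q^sJ_0\prod_{a=1}^7J_a^{-k_a},\qquad |k|=k_1+\dots+k_7,\qquad
k_{\rm ev}=k_2+k_4+k_6 .
\end{equation}
We say that $\Pi$ is \emph{of class $d$} if $|k|\in\{2,14\}$ and
$q^{d/7}\Pi=\eta(14\tau)\prod_aE_a^{-k_a}$. The second condition is the
equation
\[
84s+12d=49-\sum_ak_a(3a^2-42a+98).
\]
The products in our formula for $R_d$ are of class $d$. So are the products
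in the formula for $R_d$ in \cite[Theorem 1.1]{JS}; compare
\cite[(7.1)]{JS}. For $\Pi$ of class $d$, \eqref{EqInversion} gives
\begin{equation}\label{EqPiAsymptotic}
q^{d/7}\Pi=\sqrt{\frac{\pi}{7\eps}}\;X^{(1-2|k|)/336}
\prod_{a=1}^7\Bigl(2\sin\frac{\pi a}{14}\Bigr)^{-k_a}
\bigl(1+O(X^{1/14})\bigr).
\end{equation}

\begin{proposition}\label{PropRatio}
The quotient of two products of class $d$ is a modular function on
$\Gamma_1(14)$.
\end{proposition}

\begin{proof}
The quotient is $\prod_aE_a^{r_a}$ with $12\mid\sum r_a$, and its order at
infinity is an integer. Thus $\sum r_aa^2\equiv14\sum r_aa\pmod{28}$. It
follows that $\sum r_aa$ is even, and then that $28\mid\sum r_aa^2$. Let
$A=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)
\in\Gamma_1(14)$. By \cite[Lemma 2.1]{Bi}, as quoted in
\cite[Section 5]{JS},
\[
E_a(A\tau)=\omega\,(-1)^{a\beta+a(\alpha-1)/14}\,
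e^{\pi i\alpha\beta a^2/14}E_a(\tau),
\]
where $\omega$ is a twelfth root of unity that does not depend on $a$. So
the multiplier of the quotient is $1$.
\end{proof}

\section{The Rank Differences Near $q=1$}

The next estimate corresponds to the leading terms of Ciolan's coefficient
asymptotics \cite{C1}, which rest on the transformations in \cite{BL}. We
give a direct proof.

\begin{proposition}\label{PropO}
Fix $0<x<\frac12$ with $x\ne\frac14$. If $x<\frac14$, then
\[
\cO(e^{2\pi ix};\tau)=2\tan(\pi x)\sqrt{\frac\pi\eps}\;
\frac{X^{-(1-4x)^2/16}}{1-X^{x}}+O(1).
\]
If $x>\frac14$, then $\cO(e^{2\pi ix};\tau)=O(1)$.
\end{proposition}

\begin{proof}
By \eqref{EqLambert}, $\cO(e^{2\pi ix};\tau)=\tan(\pi x)\Pb(\tau)S$, where
\[
S=\sum_{n\in\mathbb Z}(-1)^ne^{-\eps n^2}\cot(\pi x+i\eps n/2).
\]
Integrate $\pi e^{-\eps w^2}\cot(\pi x+i\eps w/2)/\sin(\pi w)$ around the
strip $|\operatorname{Im}w|\le\pi/(2\eps)$. On the boundary the argument of
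the cotangent has real part $\pi(x\pm\frac14)$, so the cotangent is
bounded. The integral is therefore $O(\eps^{-1/2}X^{1/16})$. The residues
at the integers add up to $S$. There is one more pole in the strip exactly
when $x<\frac14$. It lies at $w=2\pi ix/\eps$ and has residue
\[
-\frac{2\pi}{\eps}\,\frac{e^{4\pi^2x^2/\eps}}{\sinh(2\pi^2x/\eps)}
=-\frac{4\pi}{\eps}\,\frac{X^{x/2-x^2}}{1-X^x}.
\]
To finish, use $\Pb(\tau)=\frac12\sqrt{\eps/\pi}\,X^{-1/16}(1+O(X^{1/2}))$.
\end{proof}

Put $\hat c(j)=\sum_rc_r\cos(2\pi rj/t)$. Let $t$ be prime and $t\nmid j$.
Up to a scalar, the only rational relation among these cosines has
coefficients $(1,2,\dots,2)$. Since $c$ has sum zero, we get
$\hat c(j)\ne0$ whenever $c\ne0$.

\begin{corollary}\label{CorF}
For a prime $t\ge7$,
\[
q^{d/t}F_d(c)=\frac4t\sqrt{\frac{\pi}{t\eps}}\sum_{1\le j<t/4}
\hat c(j)\tan\Bigl(\frac{\pi j}t\Bigr)\frac{X^{-(t-4j)^2/(16t)}}{1-X^j}
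+O\bigl(\eps^{-2}X^{-1/(16t)}\bigr).
\]
Every Lambert term is $O(\eps^{-2}X^{-1/(16t)})$.
\end{corollary}

\begin{proof}
Since $\hat c(0)=0$, orthogonality gives
\begin{equation}\label{EqSieve}
q^{d/t}F_d(c)=\frac2{t^2}\sum_{j=1}^{(t-1)/2}\sum_{l=0}^{t-1}
\hat c(j)\,\zeta_t^{-ld}\,\cO\Bigl(\zeta_t^j;\frac{\tau+l}t\Bigr).
\end{equation}
For $l=0$ apply Proposition \ref{PropO} with $\eps/t$ in place of $\eps$.
The terms with $l\ne0$ and the Lambert terms are bounded by
\eqref{EqTrivial} and \eqref{EqPGrowth}.
\end{proof}

\section{Orders at Cusps}

The curve $X_1(14)$ has genus one and twelve cusps. We call
$g=\gcd(\gamma,14)$ the \emph{type} of the cusp $\alpha/\gamma$. For each
$g\in\{1,2,7,14\}$ there are three cusps of type $g$, each of width $14/g$.
Those of types $7$ and $14$ are $\alpha/7$ and $\alpha/14$ with
$\alpha=1,3,5$, and $1/14$ is equivalent to $\infty$.

Let $V_d$ be the span of the products of class $d$. For $0\ne f\in V_d$ and
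a cusp $\rho$, let $\ORD(f;\rho)$ be the invariant order of $q^{d/7}f$ at
$\rho$ multiplied by the width. By \cite[Lemma 3.2]{Bi}, a product
\eqref{EqPi} of class $d$ has
\begin{equation}\label{EqOrder}
\ORD(\Pi;\alpha/\gamma)=\frac g{24}-\frac g2\sum_{a=1}^7k_a
P_2\Bigl(\frac{a\alpha}g\Bigr).
\end{equation}
This equals $(1-2|k|)/24$ for type $1$ and $(1+|k|-3k_{\rm ev})/12$ for
type $2$.

Define numbers $b_d(\rho)$ as follows. For type $1$ put $b_d=-\frac98$, and
for type $2$ put $b_d=0$. For the other cusps put
\[
b_d(\alpha/14)=\Bigl\{\frac{d\alpha^2}7\Bigr\},\qquad
b_d(\alpha/7)\equiv\frac18+\frac{2d\alpha^2}7\pmod 1,\qquad
-\frac9{56}\le b_d(\alpha/7)<\frac{47}{56}.
\]
Up to order, their values are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
d&\text{type }7&\text{type }14&\sum_\rho b_d(\rho)\\\hline
0&\frac18,\ \frac18,\ \frac18&0,\ 0,\ 0&-3\\
1,2,4&\frac{15}{56},\ \frac{23}{56},\ \frac{39}{56}&
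\frac17,\ \frac27,\ \frac47&-1\\
3,5,6&-\frac9{56},\ -\frac1{56},\ \frac{31}{56}&
\frac37,\ \frac57,\ \frac67&-1
\end{array}
\]
For $d\ne0$, let $\Omega_d$ be the first product in the formula for $R_d$
in Theorem \ref{ThmMain}.

\begin{proposition}\label{PropOrders}
Let $\Pi$ be one of the four products in the formula for $R_d$. Then
$\ORD(\Pi;\rho)-b_d(\rho)$ is a nonnegative integer for every cusp $\rho$,
and $\ORD(\Omega_d;\rho)=1$ at the cusps of type $2$. Every nonzero
$f\in V_d$ satisfies
\[
\ORD(f;\rho)\equiv b_d(\rho)\pmod1,\qquad \sum_\rho\ORD(f;\rho)\le3,
\]
with equality if $f$ has no zero in $\mathcal H$.
\end{proposition}

\begin{proof}
We evaluate $\ORD(\Pi;\rho)-b_d(\rho)$ by \eqref{EqOrder}. For type $1$ it
is $1$ for $J_0/(J_2J_5)$ and $0$ for the other products. For type $2$ it
is $1$ for the $\Omega_d$ and $0$ for the other products. The remaining
values are in the last column of Table \ref{Table}. In every case
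$\sum_\rho\ORD(\Pi;\rho)=3$. By Proposition \ref{PropRatio}, $f/\Pi$ is a
function on $X_1(14)$ with no poles outside the cusps. Its orders are
integers and its divisor has degree zero, which gives the assertions about
$f$.
\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{c|l|l|c}
d&H_0(d),\ H_1(d),\ H_2(d)&\text{products}&\ORD-b_d\\\hline
0&1/2,1,-1,5,7,13,26&1,4,11,27,60,123,240&0,1,1;\ 1,2,1\\
 &0,1,4,5,14,28,55&1,2,6,14,30,62,120&0,0,0;\ 3,1,2\\
 &0,0,1,5,10,23,44&0,1,3,9,20,42,82&1,1,2;\ 0,0,2\\
 &&0,1,0,3,6,10,21&1,1,0;\ 4,0,0\\\hline
1&1,0,4,4,6,15,30&1,5,14,34,76,155,300&0,0,0;\ 0,1,0\\
 &0,1,1,7,16,31,60&0,1,2,5,12,24,46&1,2,0;\ 1,0,0\\
 &0,1,3,5,12,25,48&0,0,1,2,4,9,18&2,0,1;\ 1,0,0\\
 &&0,0,0,1,2,4,8&3,0,0;\ 0,0,1\\\hline
2&-1,-2,1,1,7,13,24&1,3,7,18,38,76,148&0,0,0;\ 1,0,0\\
 &1,3,4,9,17,37,70&0,1,2,5,11,23,44&1,0,2;\ 1,0,0\\
 &0,0,2,6,14,26,52&0,0,1,2,5,10,19&2,0,1;\ 0,0,1\\
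 &&0,0,0,1,2,3,7&3,0,0;\ 0,1,0\\\hline
3&2,0,4,2,14,18,34&1,4,11,27,58,117,224&0,0,1;\ 0,0,0\\
 &-1,3,1,11,15,37,72&0,1,2,6,12,25,48&1,0,1;\ 1,0,1\\
 &1,-1,5,5,17,31,58&0,0,1,2,5,10,19&2,1,1;\ 0,0,0\\
 &&0,0,0,0,1,1,2&4,0,0;\ 0,0,0\\\hline
4&-1,0,0,5,8,16,34&1,4,11,27,57,114,218&0,0,0;\ 0,0,1\\
 &2,2,6,10,22,44,82&0,1,2,5,11,22,42&1,1,1;\ 1,0,0\\
 &-1,1,2,7,16,32,61&0,0,1,2,5,10,18&2,1,0;\ 0,0,1\\
 &&0,0,0,1,1,2,5&3,0,0;\ 1,0,0\\\hline
5&0,4,0,4,12,24,36&0,1,3,6,14,28,52&1,0,0;\ 0,0,0\\
 &0,0,6,10,22,44,86&1,0,1,0,1,1,1&0,0,0;\ 0,0,1\\
 &1,2,3,10,19,37,71&0,0,1,2,4,8,16&2,0,2;\ 0,0,0\\
 &&0,0,0,1,1,2,5&3,1,0;\ 0,0,0\\\hline
6&5,4,6,7,13,24,49&1,4,10,24,51,99,187&0,1,0;\ 0,0,0\\
 &-3,0,2,11,25,48,89&0,1,3,7,15,30,56&1,1,2;\ 0,0,0\\
 &2,2,6,10,20,42,78&0,0,1,2,4,9,16&2,2,0;\ 0,0,0\\
 &&0,0,0,1,2,3,6&3,0,1;\ 0,0,0
\end{array}
\]
\caption{The coefficients of $q^0,\dots,q^6$ in the series $H_a(d)$ and in
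the four products of $R_d$, taken in the order of Theorem \ref{ThmMain}.
The last column gives $\ORD-b_d$ for each product at
$\frac1{14},\frac3{14},\frac5{14};\ \frac17,\frac37,\frac57$.}
\label{Table}
\end{table}

Let $H_a(d)$ be $D_a(d)$ with its Lambert term subtracted. According to
\cite[Theorem 1.1]{JS}, $R_d$ minus its Lambert term is a linear
combination of products of class $d$, with coefficients in
$B(\mathbb Q^3)$. Hence
\begin{equation}\label{EqShape}
H_a(d)\in V_d .
\end{equation}
This is all that we take from that theorem.

\begin{proposition}\label{PropHOrders}
We have $\ORD(H_a(d);\rho)\ge b_d(\rho)$ at every cusp, with one possible
exception. If $d\in\{3,5,6\}$ and $b_d(\rho)=\frac{31}{56}$, then
$\ORD(H_a(d);\rho)\ge b_d(\rho)-1$.
\end{proposition}

\begin{proof}
For type $1$ the bound follows from \eqref{EqShape}, since $|k|\le14$. For
the other types we set $\tau=\alpha/\gamma+iy$ in \eqref{EqSieve} and use
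\eqref{EqTrivial}--\eqref{EqPGrowth}.

If $\gamma$ is even, then $(\alpha/\gamma+l)/7$ and $7\alpha/\gamma$ have
even denominators. So $H_a(d)\ll y^{-2}$, and the order is nonnegative.

At $\alpha/7$, the point $(\alpha/7+l)/7$ has denominator $49$. Therefore
\[
D_a(d)\ll y^{-2}\exp\Bigl(\frac1{112}\cdot\frac{2\pi}{49y}\Bigr),\qquad
h_k\ll y^{-2}\exp\Bigl(\frac7{16}\cdot\frac{2\pi}{49y}\Bigr).
\]
The width is $2$. Hence $\ORD\ge-\frac1{56}$ for $d=0,1,2,4$, and
$\ORD\ge-\frac78$ for $d=3,5,6$. Rounding all these bounds up by the
congruence in Proposition \ref{PropOrders} gives the result.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}

Fix $a$ and $d$. Let $f$ be the difference between $H_a(d)$ and the
combination of four products that the theorem predicts for it. Then
$f\in V_d$, and we must show that $f=0$.

At $z=\zeta$ the factor $2(z-1)(z^m-z^{-m})/(z+1)$ in \eqref{EqRecurrence}
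is an odd function of $m$ modulo $7$. Its values at $m=1,2,3$ are
\[
B(-3,1,0),\qquad B(4,-3,1),\qquad B(-4,4,-3).
\]
Thus \eqref{EqRecurrence} is a recurrence for the coefficients of the
$D_a(d)$. We run it up to $q^{48}$ and use
\[
h_k=\frac1{1-q^k}+\frac{q^{7-k}}{1-q^{7-k}}+O(q^7).
\]
This gives the second column of Table \ref{Table}. Modulo $q^7$ a product
\eqref{EqPi} with $s\ge0$ equals $q^s\prod_{n=1}^6(1-q^n)^{-k_n}$, which
gives the third column. Comparing the two columns shows that $f=O(q^7)$ in
all $21$ cases.

Suppose that $f\ne0$. Then $\ORD(f;\infty)\ge b_d(\infty)+7$. At the other
cusps we use Propositions \ref{PropOrders} and \ref{PropHOrders}, and
obtain
\[
\sum_\rho\ORD(f;\rho)\ge
\begin{cases}7-3&\text{if } d=0,\\ 7-1&\text{if }d=1,2,4,\\
7-1-1&\text{if }d=3,5,6.\end{cases}
\]
Each of these exceeds $3$, contrary to Proposition \ref{PropOrders}. Hence
$f=0$. \qed

\section{Proofs of Theorems \ref{ThmSingle} and \ref{ThmOptimal}}

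\begin{proof}[Proof of Theorem \ref{ThmSingle} for $t\ge11$]
Let $L$ be any Lambert term. The sum in Corollary \ref{CorF} contains the
terms $j=1$ and $j=2$. Both have nonzero coefficients, and both dominate
the error because $(t-8)^2>1$. Their exponents differ by
$(t-6)/(2t)<1$. Hence
\[
F_d(c)-L=C\eps^{-1/2}e^{d\eps/t}X^{-(t-4)^2/(16t)}
\Bigl(1+(C'+o(1))X^{(t-6)/(2t)}\Bigr)
\]
with $CC'\ne0$. In particular $F_d(c)\ne L$. If $F_d(c)-L$ were a multiple
of a product, then Proposition \ref{PropProduct}(1) would make
\[
\frac{2t}{t-6}=2+\frac{12}{t-6}
\]
an integer. This is impossible, since $t-6$ is odd and at least $5$.
\end{proof}

For $t=7$ the number $2t/(t-6)$ is $14$, and a different argument is
needed. Let $W_d$ be the rational span of $H_0(d),H_1(d),H_2(d)$. It
consists of the series $F_d(c)$ with their Lambert terms removed. By Table
\ref{Table}, the matrices formed by the coefficients of $q^0,q^1,q^2$ in
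these three series have determinants
\begin{equation}\label{EqMinors}
\tfrac12,\ 2,\ -2,\ 24,\ 2,\ 24,\ 32\qquad(d=0,1,\dots,6).
\end{equation}
In particular $\dim W_d=3$.

\begin{proposition}\label{PropSeven}
If $u\in W_d$ is a product, then $\ORD(u;\rho)\ge1$ at the three cusps of
type $2$.
\end{proposition}

\begin{proof}
Write $u=\sum_{a=0}^2x_aH_a(d)$. The coefficients of $u$ are integers and
the numbers \eqref{EqMinors} are $7$-adic units. So the $x_a$ are
$7$-integral. Corollary \ref{CorF} gives
\begin{equation}\label{EqUAsymptotic}
q^{d/7}u=C\sqrt{\frac\pi{7\eps}}\;X^{-9/112}
\bigl(1+O(\eps^{-2}X^{1/14})\bigr),\qquad
C=\frac47\tan\frac\pi7\,\sin\frac\pi7\sum_{a=0}^2x_a\sin\frac{(2a+1)\pi}7,
\end{equation}
and $C\ne0$.

Let $\Pi$ be a product of class $d$. Then $u/\Pi$ is a modular function on
$\Gamma_1(14)$. As the cusp $0$ has width $14$, it is a Laurent series in
$X^{1/14}$. By Proposition \ref{PropProduct}(2), the exponent function of
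$u/\Pi$ has period $14$, and hence so does that of $u$. Thus
$u=q^sJ_0^{r}\prod_aJ_a^{-k_a}$ with
$r,k_1,\dots,k_6,2k_7\in\mathbb Z$. Now compare \eqref{EqUAsymptotic} with
\eqref{EqInversion}. The power of $\eps$ gives $r=1$. The power of $X$
gives $|k|=14$, so that $k_7\in\mathbb Z$. The factor $e^{\beta\eps}$ shows
that $u$ is of class $d$. By \eqref{EqPiAsymptotic} we then have
\[
C=\prod_{a=1}^7\Bigl(2\sin\frac{\pi a}{14}\Bigr)^{-k_a}.
\]

Let $v$ be a $7$-adic valuation on $\overline{\mathbb Q}$ with $v(7)=1$.
For $7\nmid j$ we have $v(\sin(\pi j/7))=\frac16$, and
$v(\cos(\pi j/7))=0$ for all $j$. So $2\sin(\pi a/14)$ has valuation
$\frac16$ for $a=2,4,6$ and valuation $0$ for odd $a$. The last display
therefore gives $v(C)=-k_{\rm ev}/6$, while \eqref{EqUAsymptotic} gives
$v(C)\ge-1+\frac36$. Hence $k_{\rm ev}\le3$. At a cusp of type $2$,
\eqref{EqOrder} now yields $\ORD(u;\rho)=(5-k_{\rm ev})/4>0$. This order is
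an integer by Proposition \ref{PropOrders}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSingle} for $t=7$]
For $d=1,\dots,6$ take $(x_0,x_1,x_2)$ to be, respectively,
\[
(2,5,5),\quad(0,2,3),\quad(3,7,5),\quad(2,3,2),\quad(1,2,0),\quad(3,5,2).
\]
When $2\sum_ax_aD_a(d)$ is computed from Theorem \ref{ThmMain}, all
products other than $\Omega_d$ cancel. This gives the six identities.

Conversely, suppose that $F_d(c)$ minus its Lambert term is a multiple of a
product $u$. The multiple is rational, and it is nonzero because
$\dim W_d=3$. So $u\in W_d$.

First let $d\ne0$. By Theorem \ref{ThmMain} and Propositions
\ref{PropOrders} and \ref{PropSeven}, both $u$ and $\Omega_d$ have order at
least $1$ at the cusps of type $2$, and at least $b_d(\rho)$ at the other
cusps. These lower bounds add up to $-1+3=2$, while the orders of
$\Omega_d$ add up to $3$. So $u/\Omega_d$ has at most one pole on
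$X_1(14)$, counted with multiplicity. On a curve of genus one such a
function is constant. Hence $u=\Omega_d$, and this determines $c$ up to a
scalar.

Now let $d=0$. We let $q=-e^{-\eps}$ tend to $-1$, which corresponds to the
cusp $\frac12$. The change of sign does not affect $J_0,J_2,J_4,J_6$. For
odd $a$ we have $J_a(-e^{-\eps})=J_a(e^{-2\eps})/J_a(e^{-\eps})$, which is
asymptotic to $X^{-1/336}$ by \eqref{EqInversion}. The four products in
$R_0$ all have $|k|=14$ and $k_{\rm ev}=5$, and have order $0$ at this
cusp. So they are asymptotic to a common function multiplied by
\[
7\sigma_1^3\cdot(-1)^s\sigma_1^{-k_2}\sigma_2^{-k_4}\sigma_3^{-k_6},
\qquad \sigma_j=2\sin(\pi j/7).
\]
Put $\xi=2\cos(2\pi/7)$, so that $\xi^3+\xi^2-2\xi-1=0$. Then
$\sigma_1^2=2-\xi$, $\sigma_2^2=4-\xi^2$, $\sigma_3^2=1+\xi+\xi^2$ and
$\sigma_1^2\sigma_2^2\sigma_3^2=7$. The four multipliers are therefore
\[
4-4\xi+\xi^2,\qquad 1-\xi+2\xi^2,\qquad-9+2\xi+3\xi^2,\qquad3+4\xi-8\xi^2 .
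\]
By Theorem \ref{ThmMain}, the multipliers for $H_0(0),H_1(0),H_2(0)$ are
\[
\tfrac72(-5+5\xi-2\xi^2),\qquad7(3-2\xi),\qquad7(-3+\xi+\xi^2).
\]
These are linearly independent over $\mathbb Q$. So no nonzero element of
$W_0$ has positive order at $\frac12$. By Proposition \ref{PropSeven},
$W_0$ contains no product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmOptimal}]
The $d$-th component of the dissection is
\[
\sum_{r=1}^{(t-1)/2}(\zeta^r+\zeta^{-r})
\sum_{n\ge0}\bigl(\Nb(r,t,tn+d)-\Nb(0,t,tn+d)\bigr)q^n ,
\]
and the numbers $\zeta^r+\zeta^{-r}$ are linearly independent over
$\mathbb Q$. Suppose that this component is a Lambert term plus a linear
combination of products $u_1,\dots,u_\kappa$. The $u_i$ and the series
$h(q^k;q^t)$ have integer coefficients. Applying $\mathbb Q$-linear maps
$\mathbb C\to\mathbb Q$ to every coefficient, we obtain
\[
F_d(c)=L_c+\sum_{i=1}^\kappa\lambda_i(c)u_i
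\]
for all $c$. Here $L_c$ is a Lambert term, and
$\lambda=(\lambda_1,\dots,\lambda_\kappa)$ is a linear map from a rational
space of dimension $(t-1)/2$ to $\mathbb Q^\kappa$. By Corollary
\ref{CorF}, $F_d(c)\ne L_c$ for $c\ne0$, so $\lambda$ is injective.

If $\kappa\le(t-1)/2$, then $\lambda$ is bijective. The preimages of the
coordinate vectors are then $(t-1)/2\ge3$ linearly independent vectors $c$
for which $F_d(c)-L_c$ is a product. Theorem \ref{ThmSingle} allows at most
one. Hence $\kappa\ge(t+1)/2$.
\end{proof}

\end{document}
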